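\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\phi\varphi
\renewcommand\epsilon\varepsilon
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\mathbb E}
\newcommand\V{\mathbb V}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Ex{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\calR{\mathcal R}
\newcommand\calS{\mathcal S}
\newcommand\calG{\mathcal G}
\newcommand\calF{\mathcal F}
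\newcommand\one{\mathbf 1}
\newcommand\blank{\,\cdot\,}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{Height function localisation on graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localisation, height functions, tree-width, Brascamp--Lieb inequality, Lee--Yang zeros}

\begin{abstract}
Lammers and Toninelli proved that the random graph homomorphism on a tree of minimum degree at least three is localised, uniformly over the boundary conditions. They conjectured the same for all uniformly strictly convex potentials. We prove a Brascamp--Lieb inequality for integer-valued height functions which contains both statements and which allows cycles. On any graph of bounded tree-width, and under any boundary condition, the height variance is at most a constant times the vertex extremal length to the boundary. For bounded degrees this gives localisation of all gradient Gibbs measures as soon as the graph is transient. The inequality holds for every convex potential at bounded distance from a uniformly strictly convex one, and for no other convex potential. It holds on a minor-closed class of graphs if and only if the class has bounded tree-width. The proof rests on a zero-free region for the partition function, from which we derive Rayleigh's monotonicity principle up to an additive constant, on arbitrary graphs.
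\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Variance and resistance}

Let $G=(\V,\E)$ be a graph, and attach a convex potential $V_e$ to each edge. We fix the values of a function $h$ outside a finite set $\Lambda\subset\V$, and sample the remaining values with density proportional to
\begin{equation}\label{eq:density}
  \exp\Big[-\sum_{e\,:\,e\cap\Lambda\neq\varnothing}V_e(\nabla h(e))\Big].
\end{equation}
The basic question is whether the fluctuations of $h(x)$ stay bounded as $\Lambda$ grows. If they do, the model is called \emph{localised}.

For real heights and potentials with $V_e''\geq c>0$, the Brascamp--Lieb inequality~\cite{BL} bounds $\Var[h(x)]$ by a multiple of the effective resistance between $x$ and $\V\setminus\Lambda$. The boundary heights do not appear in the bound. Transience of $G$ therefore localises all Gibbs measures at once, including those without any symmetry.

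For integer heights there is no such inequality in general. Lammers and Toninelli~\cite{LT} obtained a substitute for uniformly random graph homomorphisms on trees of minimum degree at least three: the variance is bounded by a universal constant, whatever the boundary condition. They conjectured that their theorem extends to all uniformly strictly convex potentials. This article determines for which convex potentials, and on which minor-closed classes of graphs, an integer-valued Brascamp--Lieb inequality is true.

\subsection{From trees to graphs with cycles}

On a tree, the law of the height at a vertex is built from the laws at its children by convolutions and pointwise products. The proof in~\cite{LT} follows a log-concavity constant through this recursion. In the presence of cycles the recursion involves functions of several heights. Moreover, we cannot lose a constant factor at each step if the final bound is to be of the order of the resistance.

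We use a different mechanism. Any graph can be assembled from its edges by identifying vertices, and identifying $u$ with $v$ amounts to conditioning on $h(u)=h(v)$. For a Gaussian field this decreases all variances, which is Rayleigh's principle. We show that for integer heights it increases the variance of a height difference by at most an additive constant, on every graph (Proposition~\ref{prop:rayleigh} and Lemma~\ref{lem:identify}). The reason is that the partition function has no zeros when the external field has a small imaginary part (Theorem~\ref{thm:zeros}). Tree-width enters only at the end. It allows us to order the identifications so that the additive errors sum to a multiple of the energy of a given flow.

\subsection{Relation to earlier work}

On regular trees with zero boundary values, localisation was proved by Benjamini, H\"aggstr\"om and Mossel~\cite{BHM} for homomorphisms, and by Peled, Samotij and Yehudayoff~\cite{PSY} for Lipschitz functions. Local limits are studied in~\cite{BKRS}, and height offset variables in~\cite{HK}.

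Besides~\cite{LT}, the closest work is that of Heller and Spinka~\cite{HS}. They refine the recursion of~\cite{LT}, and show that homomorphisms and uniform Lipschitz functions are localised on transient trees and delocalised on recurrent trees, with bounds in terms of the effective resistance. Their main statements concern zero boundary values, and they note extensions to more general ones. They also construct a transient graph on which homomorphisms delocalise, and a recurrent one on which they localise. Aru and Blanc~\cite{AB} locate the localisation transition on random trees with sparse pinning. On general graphs, van Engelenburg and Lis~\cite{vEL} bound the variance by a multiple of the resistance when the weight $e^{-V}$ is positive definite and the boundary values are zero.

Our upper bound requires no symmetry of the potentials or of the boundary values, and it is not restricted to trees. It implies the conjecture of~\cite{LT} and, up to constants, the variance upper bounds of~\cite{HS} for each integer-valued model considered there. In the other direction, we construct a delocalised example which is planar, nonamenable and of bounded degree. This is what the characterisation of minor-closed classes requires.

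Several ideas in the proofs are borrowed. Proving zero-freeness by an induction on ratios of partition functions goes back to Heilmann and Lieb~\cite{HL}. The reflection argument which turns a zero-free region into cumulant bounds is due to Michelen and Sahasrabudhe~\cite{MS}. The passage from a central to a local limit theorem by log-concavity is due to Bender~\cite{Bender}. Proposition~\ref{prop:rayleigh} is a non-asymptotic form of the Lebowitz--Percus--Verlet formula~\cite{LPV}. The deduction of infinite-volume statements from variance bounds follows Sheffield~\cite{Sheffield} and~\cite{LT}.

\section{Definitions and main results}

\subsection{Potentials, measures, and graphs}

The graph $G=(\V,\E)$ is connected and locally finite. Each edge has a fixed orientation, and $\nabla h(e)$ is the increment of $h$ along $e$.

\begin{definition}[Stiff potentials]
A \emph{potential} is a convex function $V:\Z\to\R\cup\{\infty\}$ whose domain $\dom V:=\{V<\infty\}$ is a nonempty interval. It is \emph{$\epsilon$-stiff} if there is a convex function $W:\dom V\to\R$ such that
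\begin{equation}\label{eq:stiff}
  |V(k)-\epsilon k^2-W(k)|\leq1\qquad\forall k\in\dom V.
\end{equation}
It is \emph{stiff} if it is $\epsilon$-stiff for some $\epsilon>0$.
\end{definition}

Potentials with second differences at least $2\epsilon$ are $\epsilon$-stiff; these are the ones in the conjecture of~\cite{LT}. Any potential whose domain has at most $M+1$ points is $M^{-2}$-stiff. Stiffness is a variant of the averaged strong log-concavity used in~\cite{HS}. We shall use constantly that $\epsilon$-stiffness is preserved by translation, reflection, restriction to a subinterval, and addition of an affine function.

\begin{definition}[Gibbs measures]
Fix potentials $(V_e)_{e\in\E}$. Let $\Omega$ be the set of $h:\V\to\Z$ with $V_e(\nabla h(e))<\infty$ for every $e$. For a finite set $\Lambda\subsetneq\V$ and $b\in\Omega$, let $\gamma_\Lambda(\blank,b)$ be the probability measure with density proportional to~\eqref{eq:density} on the functions which agree with $b$ outside $\Lambda$. If $G$ is infinite, a \emph{Gibbs measure} is a probability measure $\mu$ on $\Omega$ with $\mu\gamma_\Lambda=\mu$ for all finite $\Lambda$. It is \emph{extremal} if it is tail-trivial. A \emph{gradient Gibbs measure} satisfies the same equations, but is defined only on the sigma-algebra $\calF^\nabla$ generated by $\nabla h$.
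\end{definition}

If $G$ is bipartite, orient the edges from even to odd vertices, and let every $V_e$ be zero on its domain $\{0,1\}$. Then $f:=2h-\one_{\mathrm{odd}}$ is a locally uniform \emph{graph homomorphism}, that is, a function with increments $\pm1$. The homomorphism model is thus a $1$-stiff model.

\begin{definition}[Tree-width]
A \emph{tree decomposition} of a finite graph is a family of vertex sets, called bags, indexed by the nodes of a finite tree. Every edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The tree-width is less than $q$ if there is such a decomposition with bags of size at most $q$. The tree-width of an infinite graph is the supremum over its finite subgraphs.
\end{definition}

Trees have tree-width one. Other graphs of finite tree-width include series-parallel and outerplanar graphs, products of a tree with a finite graph, and all Cayley graphs of finitely generated virtually free groups~\cite{KuL}.

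\begin{definition}[Vertex resistance]
Let $x\in\Lambda$, with $\Lambda\subsetneq\V$ finite. Set
\[
  R_\Lambda(x):=\min_\theta\sum_{e}\theta(e)^2,
  \qquad
  \calR_\Lambda(x):=\min_\theta\sum_{v\in\Lambda}\Big(\sum_{e\ni v}|\theta(e)|\Big)^2,
\]
where $\theta$ runs over the unit flows from $x$ to $\V\setminus\Lambda$. The first quantity is the effective resistance, and we call the second the \emph{vertex resistance}. Write $\calR(x):=\sup_\Lambda\calR_\Lambda(x)$.
\end{definition}

Up to an absolute factor, the vertex resistance is the vertex extremal length of~\cite{HeS}, written in terms of flows. If the degrees are at most $\Delta$, then $\calR_\Lambda\leq2\Delta R_\Lambda$ by Cauchy--Schwarz. On a tree with arbitrary degrees the current flows away from $x$, so that $\calR_\Lambda\leq1+4R_\Lambda$.

\subsection{Uniform localisation}

\begin{theorem}[Brascamp--Lieb inequality for integer heights]\label{thm:main}
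For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Suppose that all potentials are $\epsilon$-stiff, and that the subgraph induced by the finite set $\Lambda\subsetneq\V$ has tree-width less than $q$. Then for all $x\in\Lambda$ and $b\in\Omega$,
\[
  \Var_{\gamma_\Lambda(\blank,b)}[h(x)]\leq K:=C_\epsilon\,q^3\,\calR_\Lambda(x).
\]
Moreover, under the same measure, $\Ex\, e^{t(h(x)-\Ex h(x))}\leq e^{Kt^2/2}$ for all $t\in\R$.
\end{theorem}

\begin{theorem}[Uniform localisation]\label{thm:loc}
Let $G$ be an infinite graph of tree-width less than $q$ with $\epsilon$-stiff potentials, and let $x$ be a vertex with $\calR(x)<\infty$. Then:
\begin{enumerate}
\item Each gradient Gibbs measure extends to a Gibbs measure,
\item Each extremal Gibbs measure $\mu$ satisfies $\Var_\mu[h(x)]\leq C_\epsilon q^3\calR(x)$, as well as the corresponding bound on exponential moments.
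\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:cases}
\begin{enumerate}
\item The condition $\calR(x)<\infty$ holds on all transient trees and on all transient graphs of bounded degree.
\item On a tree of minimum degree at least three, the flow which splits equally at each vertex has energy at most $2/3$, so that $\calR(x)\leq4$. This case is the main theorem of~\cite{LT} together with its conjectured extension.
\item On a nonamenable graph of bounded degree the Laplacian has a spectral gap, and hence $\sup_x\calR(x)<\infty$; see~\cite[Chapter~6]{LP}. If the tree-width is finite, the variance is then bounded uniformly in $x$, $\Lambda$ and $b$.
\item Without a degree bound one cannot replace $\calR_\Lambda$ by $1+R_\Lambda$. Join $x_{i-1}$ to $x_i$ by $N$ disjoint paths of length three, for $1\leq i\leq n$, and fix the height at $x_n$. The tree-width is at most two and $R_\Lambda(x_0)=3n/N$. The increments of a random homomorphism along $x_0,\dots,x_n$ are independent, symmetric and odd, so the variance at $x_0$ is at least $n$.
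\end{enumerate}
\end{remark}

\subsection{Sharpness}

Neither hypothesis of Theorem~\ref{thm:main} can be relaxed. Stiffness is already necessary when there is a single free vertex.

\begin{proposition}[Characterisation of the potentials]\label{prop:potential}
Give both edges of the path $y\to x\to z$ the potential $V$. Then $\Var_{\gamma_{\{x\}}(\blank,b)}[h(x)]$ is well-defined and bounded over $b\in\Omega$ if and only if $V$ is stiff.
\end{proposition}

If $\calG$ is a class of finite graphs, call $G$ a \emph{$\calG$-graph} when all its finite subgraphs are in $\calG$.

\begin{theorem}[Characterisation of the graph classes]\label{thm:classes}
For a minor-closed class $\calG$, the following statements are equivalent.
\begin{enumerate}
\item The class $\calG$ has bounded tree-width.
\item There is a constant $C$ such that the homomorphism model on any bipartite $\calG$-graph has variance at most $C\calR_\Lambda(x)$ at $x$, for all $\Lambda$, $x$ and boundary conditions.
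\item On any nonamenable bipartite $\calG$-graph of bounded degree, each gradient Gibbs measure of the homomorphism model extends to a Gibbs measure.
\end{enumerate}
\end{theorem}

The linear dependence on $\calR_\Lambda(x)$ is attained on paths, and more generally on trees of large resistance~\cite{HS}. We do not claim a matching lower bound on every graph of bounded tree-width, nor that the factor $q^3$ is optimal.

From now on $\epsilon$ is fixed. The letters $C$ and $c$, and the constants implicit in $O(\blank)$, denote positive constants which depend only on $\epsilon$.

\section{Zeros of the partition function}\label{sec:zeros}

The graph is arbitrary in this section and the next. A \emph{weight} is a function $w=e^{-V}$, where $V$ is an $\epsilon$-stiff potential with finite domain. It is \emph{binary} if its support has at most two points. Every nonzero, nonnegative function which vanishes outside two consecutive integers is a weight.

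\begin{definition}
A \emph{pinned network} is a finite loopless multigraph with a weight $w_e$ on each oriented edge, whose vertices are either \emph{free} or \emph{boundary} vertices. Each boundary vertex is a leaf, and its edge, called a \emph{boundary edge}, points to a free vertex. Each component must contain a boundary vertex.

Let $D$ be the set of free vertices. Boundary values are integer vectors $b=(b_e)$, indexed by the boundary edges. For $\zeta\in\mathbb C^D$ define the finite sum
\[
  Z_b(\zeta):=\sum_{h\in\Z^D}e^{\langle\zeta,h\rangle}\prod_ew_e(\nabla h(e)),
  \qquad \langle\zeta,h\rangle:=\sum_{v\in D}\zeta_vh(v),
\]
where $h$ is extended by $b$. We call $b$ \emph{feasible} if $Z_b(0)>0$.
\end{definition}

\begin{theorem}\label{thm:zeros}
There is a constant $\alpha=\alpha(\epsilon)\in(0,1)$ such that the following holds in every pinned network. If $b$ is feasible, then $Z_b$ has no zeros in the tube $\{\|\Im\zeta\|_1<\alpha\}$. If $b$ and $b'$ are feasible and $b\leq b'\leq b+1$, then on this tube
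\[
  |\Im(\log Z_{b'}-\log Z_b)|\leq\alpha,
\]
where the logarithms are the branches which are real on $\R^D$.
\end{theorem}

We first fix the constants. Let $\delta:=1/100$ and
\[
  \beta_n:=\sum_{j=1}^{n-1}\binom nje^{-\epsilon j(n-j)/2}\leq2\sum_{j\geq1}(ne^{-\epsilon n/4})^j .
\]
Choose $n_0\geq2$ such that $\beta_n\leq\delta/16$ for all $n\geq n_0$. Then choose $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
  n_0\alpha\leq\frac\delta4,\qquad
  \frac\epsilon\alpha\geq5,\qquad
  e^2\sum_{n\geq\delta/(2\alpha)}e^{-\epsilon n(n-1)/2}\leq\delta^2.
\end{equation}

The plan is to show that the argument of $Z_b$ increases with $b$, by summing over one height at a time. The next definition and lemma isolate this one-dimensional sum.

\begin{definition}
Let $I\subset\Z$ be an interval. For $k\in I$ let $r_k>0$ and $\phi_k\in\R$, and put $z_k:=r_ke^{i\phi_k}$. Set $z_k=r_k=0$ outside $I$. The sequence is \emph{regular} if:
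\begin{enumerate}
\item[(R1)] $0\leq\phi_{k+1}-\phi_k\leq\alpha$ whenever $k,k+1\in I$,
\item[(R2)] $\phi_l-\phi_k\leq\delta/2$ whenever $k<l$ are in $I$ and the function $j\mapsto\log r_j-\epsilon j^2/2$ lies on or below its chord on $[k,l]$.
\end{enumerate}
For a weight $w$ whose support meets $I$, write $Z(w):=\sum_kw(k)z_k$. Let $\mu_w$ be the probability measure proportional to $w(k)r_k$, and let $\bar\phi(w)$ be the mean of $\phi$ under $\mu_w$.
\end{definition}

\begin{lemma}\label{lem:oned}
Consider a regular sequence, and weights $w,w'$ whose supports meet $I$.
\begin{enumerate}
\item The number $Z(w)$ is nonzero, and has an argument $\Phi(w)$ with $|\Phi(w)-\bar\phi(w)|\leq4\delta$.
\item If $w'=w(\blank-1)$, then $\Phi(w)\leq\Phi(w')$.
\item If $k_0=\min(I\cap\supp w')$, then $\phi_{k_0}\leq\Phi(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\phi$ is concentrated under $\mu:=\mu_w$. Let $g$ be the least concave majorant of $j\mapsto\log r_j-\epsilon j^2/2$ on the finite interval $J:=I\cap\supp w$. Call $j$ a \emph{contact point} if the two functions agree there. The endpoints of $J$ are contact points. By (R2), $\phi$ increases by at most $\delta/2$ from one contact point to the next.

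With $W$ as in~\eqref{eq:stiff}, put $\psi(j):=g(j)-\epsilon j^2/2-W(j)$. The second differences of $\psi$ are at most $-\epsilon$. We have $w(j)r_j\leq e^{\psi(j)+1}$ on $J$, and $w(j)r_j\geq e^{\psi(j)-1}$ at contact points. Let $m$ maximise $\psi$, and write $\phi_*:=\phi_m$. We claim that
\begin{equation}\label{eq:tail}
  \mu(\phi>s+\delta)\leq\delta^2\mu(s<\phi\leq s+\delta)\qquad\forall s\geq\phi_*.
\end{equation}
Suppose that the left side is positive, and let $j$ be the first contact point with $\phi_j>s$. Then $j>m$ and $\phi_j\leq s+\delta/2$. If $\phi_{j+n}>s+\delta$, then $n\geq\delta/(2\alpha)$ by (R1), and $\psi(j+n)\leq\psi(j)-\epsilon n(n-1)/2$. By~\eqref{eq:alpha} the left side of~\eqref{eq:tail} is at most $\delta^2\mu(j)$, which proves the claim. The mirror image of~\eqref{eq:tail} holds below $\phi_*$ for the same reason.

It follows that $\mu(|\phi-\phi_*|>n\delta)\leq\delta^{2n}$ for $n\geq0$, and so $|\bar\phi(w)-\phi_*|\leq2\delta$. Also, $\sum_k\mu(k)e^{i(\phi_k-\phi_*)}$ has real part at least $0.99$, and imaginary part at most $\delta+\delta^2$ in absolute value. This proves (1), with
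\begin{equation}\label{eq:centre}
  |\Phi(w)-\phi_*|\leq2\delta.
\end{equation}

We prove (2) and (3) together, taking $w:=\one_{\{k_0\}}$ for (3). Let $\mu'$ and $\phi'_*$ be associated with $w'$. For $k>l$ put $A(k,l):=\mu'(k)\mu(l)-\mu'(l)\mu(k)$. Then
\begin{equation}\label{eq:minor}
  A(k,l)\geq0,\qquad\text{and}\qquad
  A(k,l)\geq\tfrac12\mu'(k)\mu(l)\quad\text{if }k-l\geq1/(2\alpha).
\end{equation}
Indeed, in case (3) the product $\mu'(l)\mu(k)$ vanishes. In case (2), if it does not vanish, then by convexity and~\eqref{eq:stiff} its ratio to $\mu'(k)\mu(l)$ is
\[
  e^{-[V(k)-V(k-1)]+[V(l)-V(l-1)]}\leq\min\{1,e^{4-2\epsilon(k-l)}\}.
\]

The first inequality in~\eqref{eq:minor} implies that $\mu'$ stochastically dominates $\mu$. Since $\phi$ is nondecreasing and concentrated under both measures, we get $\phi'_*\geq\phi_*-2\delta$. If $\phi'_*>\phi_*+4\delta$, then~\eqref{eq:centre} finishes the proof. Otherwise $|\Phi(w')-\Phi(w)|\leq8\delta$, and it is enough to show that $\Im(Z(w')\overline{Z(w)})\geq0$. Equivalently, we must show that
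\begin{equation}\label{eq:sine}
  \sum_{k>l}A(k,l)\sin(\phi_k-\phi_l)\geq0 .
\end{equation}
Subtract a constant from $\phi$ so that $\phi_*=0$ and $|\phi'_*|\leq4\delta$. Let
\[
  p':=\mu'(1<\phi\leq1+\delta),\qquad p:=\mu(-1-\delta\leq\phi<-1).
\]
A negative term in~\eqref{eq:sine} has $\phi_k-\phi_l>\pi$, hence $\phi_k>1+\delta$ or $\phi_l<-1-\delta$. By~\eqref{eq:tail} and its mirror image, the negative terms sum to at least $-\delta^2(p+p')$.

Now consider the pairs with $1<\phi_k\leq1+\delta$ and $|\phi_l|\leq\delta$, and the pairs with $|\phi_k|\leq5\delta$ and $-1-\delta\leq\phi_l<-1$. All of them have $\phi_k-\phi_l\in[0.95,1.06]$, so that the sine exceeds $0.8$ and $k-l\geq1/(2\alpha)$. By~\eqref{eq:minor} they contribute at least $0.4(1-\delta^2)(p+p')$. This proves~\eqref{eq:sine}.
\end{proof}

Write $\calS:=\{\xi\in[0,\infty)^D:\|\xi\|_1\leq\alpha\}$.

\begin{lemma}\label{lem:phase}
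In any pinned network, $Z_b(i\xi)\neq0$ for all feasible $b$ and all $\xi\in\calS$. Let the \emph{phase} $\Phi_b:\calS\to\R$ be the continuous argument of $Z_b(i\xi)$ which vanishes at $\xi=0$. Then $\Phi_b\leq\Phi_{b'}$ whenever $b\leq b'$ are feasible.
\end{lemma}

Translating all heights gives $\Phi_{b+1}(\xi)=\Phi_b(\xi)+\|\xi\|_1$. In any network for which the lemma holds, feasible boundary values therefore satisfy
\begin{equation}\label{eq:lipschitz}
  b\leq b'\leq b+1\quad\Longrightarrow\quad0\leq\Phi_{b'}(\xi)-\Phi_b(\xi)\leq\|\xi\|_1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
We use lexicographic induction, first on the number of non-binary edges and then on the total number of edges. For the empty network there is nothing to prove.

\emph{Step 1: removing a vertex.}
Let $e$ be any boundary edge, and $v$ its free endpoint. Let $z_k(b)$ be the sum defining $Z_b(i\xi)$, restricted to $h(v)=k$ and with the factor $w_e$ left out. It does not depend on $b_e$, and
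\begin{equation}\label{eq:expand}
  Z_b(i\xi)=\sum_kw_e(k-b_e)z_k(b).
\end{equation}
Let $I(b)$ be the set of $k$ for which the sum $z_k(b)$ has a nonzero term. This set is an interval. Indeed, if $h$ and $h'$ give nonzero terms and $h(v)<h'(v)$, then so does $h\vee((h+1)\wedge h')$, whose value at $v$ is $h(v)+1$.

Delete $v$ with its boundary edges, and turn its other edges into boundary edges with value $k$. For $k\in I(b)$, the number $z_k(b)$ is the partition function of this smaller network, multiplied by $e^{i\xi_vk}$ and by a positive constant. By induction it does not vanish on $\calS$. Write $z_k(b)=r_ke^{i\phi_k(b)}$, where $\phi_k(b)$ is continuous in $\xi$ and zero at $\xi=0$. The induction hypothesis and~\eqref{eq:lipschitz} give (R1), and also
\begin{equation}\label{eq:mono}
  \phi_k(b)\leq\phi_{k'}(b')\qquad\text{if }b\leq b',\ k\leq k',\ k\in I(b),\ k'\in I(b').
\end{equation}

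\emph{Step 2: if $e$ is not binary, then \textup{(R2)} holds.}
Fix $b$ and $\xi$, let $k<l$ be as in (R2), and put $n:=l-k$. If $n<n_0$, then (R1) and~\eqref{eq:alpha} suffice. Otherwise replace $e$ by a directed path of $n-1$ edges, each with the binary weight $(1-t)\one_{\{0\}}+t\one_{\{1\}}$, where $t\in[0,1]$. Put no field on the new vertices. The new network has fewer non-binary edges, so the lemma holds for it. With the boundary value $a$ at the start of the path, its partition function is
\[
  P_a(t)=\sum_{j=0}^{n-1}\binom{n-1}jt^j(1-t)^{n-1-j}z_{a+j}(b).
\]
The value $a=k$ is feasible for $t<1$, and $a=k+1$ is feasible for $t>0$. On these ranges $P_a$ is nonzero and jointly continuous in $(\xi,t)$, so its phase $\Psi_a(t)$ is continuous in $t$. Note that $\Psi_k(0)=\phi_k$ and $\Psi_{k+1}(1)=\phi_l$.

Choose $\tau>0$ with $\tau^nr_l=r_k$, and let $t_0:=\tau/(1+\tau)$. The chord condition in (R2) says that
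\[
  \tau^jr_{k+j}\leq e^{-\epsilon j(n-j)/2}r_k\qquad(0\leq j\leq n).
\]
Consequently
\[
  \Big|\frac{P_k(t)}{(1-t)^{n-1}z_k}-1\Big|\leq\beta_n\quad(t\leq t_0),
  \qquad
  \Big|\frac{P_{k+1}(t)}{t^{n-1}z_l}-1\Big|\leq\beta_n\quad(t\geq t_0).
\]
By continuity in $t$, both $|\Psi_k(t_0)-\phi_k|$ and $|\Psi_{k+1}(t_0)-\phi_l|$ are at most $\arcsin\beta_n\leq\delta/8$. By~\eqref{eq:lipschitz} in the new network, $\Psi_{k+1}(t_0)-\Psi_k(t_0)\leq\alpha$. Hence $\phi_l-\phi_k\leq\alpha+\delta/4\leq\delta/2$.

\emph{Step 3: absence of zeros.}
Let $b$ be feasible. Let $k_-(b)$ and $k_+(b)$ be the first and last indices of nonzero terms in~\eqref{eq:expand}. If $e$ is binary, there are at most two such terms, and their phases differ by at most $\alpha$. Thus $Z_b(i\xi)\neq0$ and
\begin{equation}\label{eq:between}
  \phi_{k_-(b)}(b)\leq\Phi_b\leq\phi_{k_+(b)}(b).
\end{equation}
If $e$ is not binary, apply Lemma~\ref{lem:oned} with $w=w_e(\blank-b_e)$, for each $\xi$. It gives $Z_b(i\xi)\neq0$. Since $\bar\phi(w)$ is continuous in $\xi$, so is $\Phi(w)$, and therefore $\Phi_b=\Phi(w)$. By part (3) of that lemma, the first inequality in~\eqref{eq:between} remains true.

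\emph{Step 4: monotonicity.}
We use a further induction on $\|b'-b\|_1$. Choose $e$ with $b'_e>b_e$, and let $b^+$ be $b$ with $b_e$ raised by one. If $e$ is not binary and $b^+$ is feasible, then $\Phi_b\leq\Phi_{b^+}$ by Lemma~\ref{lem:oned}(2), and $\Phi_{b^+}\leq\Phi_{b'}$ by induction.

If $b^+$ is not feasible, then the only nonzero term in~\eqref{eq:expand} has index $b_e+\min\supp w_e$. In this case, and also when $e$ is binary, we have $\Phi_b\leq\phi_{k_+(b)}(b)$ and $k_+(b)\leq k_-(b')$. Now~\eqref{eq:mono} and Step~3 give
\[
  \Phi_b\leq\phi_{k_+(b)}(b)\leq\phi_{k_-(b')}(b')\leq\Phi_{b'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Each free height is a boundary value plus a signed sum of increments along a fixed path. The real part of $\zeta$ can therefore be absorbed by adding linear functions to the potentials, at the cost of a positive factor. These linear functions do not depend on $b$. Lemma~\ref{lem:phase} and~\eqref{eq:lipschitz} thus give both assertions when $\Im\zeta\in\calS$, and complex conjugation gives them when $\Im\zeta\in-\calS$. They also hold when $\Im\zeta$ is in a small ball around the origin, whose radius may depend on the network and on $b,b'$. Indeed, it suffices that $|\langle\Im\zeta,h\rangle|\leq\alpha/2$ for the finitely many $h$ which contribute.

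Let $B$ be the union of this open ball with the interiors of $\calS$ and $-\calS$. It is open and connected, and its convex hull is $\{\|\xi\|_1<\alpha\}$. Bochner's tube theorem~\cite[Theorem~2.5.10]{Hormander} states that a holomorphic function on $\R^D+iB$ extends holomorphically to the convex hull of this tube. Applied to $1/Z_b$, it shows that $Z_b$ has no zeros there. The function $f:=\log Z_{b'}-\log Z_b$ is then defined on the convex tube, and $|\Im f|\leq\alpha$ on $\R^D+iB$. For each $\omega$ with $|\Im\omega|>\alpha$, apply the tube theorem to $1/(f-\omega)$. It shows that $f$ never takes the value $\omega$.
\end{proof}

\section{Conditioning on a height difference}

Let $H$ be a finite connected multigraph with a weight on each edge. Assume that $w(h):=\prod_ew_e(\nabla h(e))$ is not identically zero. Let $\Prob$ be the probability measure proportional to $w(h)$, on height functions modulo constants. Fix distinct vertices $u,v$ and a real vector $\rho$ with sum zero. Write
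\[
  X:=\langle\rho,h\rangle,\qquad Y:=h(u)-h(v),\qquad\sigma^2:=\Var Y,\qquad p(k):=\Prob(Y=k).
\]
Tilting $\Prob$ by $e^{sX+\lambda Y}$, with $s$ and $\lambda$ real, gives a measure of the same kind.

\begin{proposition}\label{prop:rayleigh}
If $y:=\Ex Y$ is an integer and $\sigma>0$, then
\[
  \Big|\Var[X\mid Y=y]-\Var X+\frac{\Cov(X,Y)^2}{\sigma^2}\Big|\leq C\|\rho\|_1^2.
\]
\end{proposition}

We need the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}, in the form of~\cite[Theorem~1.2]{HKS}. If $f_1,\dots,f_4:\Z^n\to[0,\infty)$ satisfy
\[
  f_1(h)f_2(h')\leq f_3\big(\lfloor\tfrac{h+h'}2\rfloor\big)f_4\big(\lceil\tfrac{h+h'}2\rceil\big)\qquad\forall h,h'\in\Z^n,
\]
then
\begin{equation}\label{eq:PL}
  \Big(\sum f_1\Big)\Big(\sum f_2\Big)\leq\Big(\sum f_3\Big)\Big(\sum f_4\Big).
\end{equation}
The hypothesis holds when all four functions equal $w$. Indeed, along any edge, the increments of the two rounded midpoints are the floor and the ceiling of the average increment, in some order. Normalise $h(v)=0$ and restrict the four functions to level sets of $Y$. This gives $p(k)p(l)\leq p(\lfloor\frac{k+l}2\rfloor)p(\lceil\frac{k+l}2\rceil)$. We recover the known fact~\cite{Sheffield} that $p$ is log-concave and supported on an interval.

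\begin{lemma}\label{lem:llt}
Suppose that $y=\Ex Y$ is an integer, and let $\kappa(\lambda):=\log\Ex e^{\lambda(Y-y)}$. Then:
\begin{enumerate}
\item $|\kappa(\lambda)-\sigma^2\lambda^2/2|\leq8\sigma^2|\lambda|^3/\alpha$ for all complex $\lambda$ with $|\lambda|\leq\alpha/8$,
\item $-\log p(y)\leq C(1+\sigma^2)$,
\item $|\log(\sqrt{2\pi}\,\sigma p(y))|\leq C\sigma^{-1/2}$ if $\sigma\geq\sigma_0$, for a constant $\sigma_0=\sigma_0(\epsilon)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h(v)=0$, discard the loops, and split $v$ into leaves. This yields a pinned network. By Theorem~\ref{thm:zeros}, $\kappa$ is holomorphic on the strip $|\Im\lambda|<\alpha$.

For $0<\beta<\alpha/2$, consider the harmonic function
\[
  \Re\kappa(\lambda)-\Re\kappa(\bar\lambda+2i\beta),\qquad0\leq\Im\lambda\leq\beta.
\]
It is nonnegative on the real line and zero on the upper boundary. It tends to zero at infinity because $Y$ has finite support. It is therefore nonnegative, and taking the normal derivative on the upper boundary shows that $\Im\kappa'\geq0$ there. Thus $\Im\kappa'\geq0$ whenever $0<\Im\lambda<\alpha/2$.

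Write $\kappa'(\lambda)=\sum_{n\geq1}a_n\lambda^n$, where the $a_n$ are real and $a_1=\sigma^2$. For $r:=\alpha/4$ we have
\[
  a_nr^n=\frac2\pi\int_0^\pi\Im\kappa'(re^{it})\sin(nt)\,dt.
\]
As $|\sin nt|\leq n\sin t$, this gives $|a_n|\leq n\sigma^2r^{1-n}$. Integrating and summing the series proves (1).

For (2), assume by symmetry that $p$ is nonincreasing on $[y,\infty)$. We may also assume that $p(y)\leq1/2$. For every integer $n\geq1$,
\[
  \tfrac14\leq\tfrac12\Ex|Y-y|=\Ex(Y-y)_+\leq n^2p(y)+\sigma^2/n.
\]
The choice $n=\lceil8\sigma^2\rceil$ gives $p(y)\geq1/(8n^2)$, which implies (2).

By (1), the characteristic function of $(Y-y)/\sigma$ differs from $e^{-t^2/2}$ by at most $C|t|^3e^{-t^2/4}/\sigma$ for $|t|\leq\alpha\sigma/32$. Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller} shows that its distribution function is within $C/\sigma$ of the standard normal one. Let $n:=\lceil\sqrt\sigma\rceil$. The average of $p$ over any $n$ consecutive integers in $[y-3n,y+3n]$ is then
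\[
  (2\pi\sigma^2)^{-1/2}(1+O(\sigma^{-1/2})).
\]
Each of $[y-n,y)$ and $(y,y+n]$ contains a point where $p$ is at least its average. Unimodality gives the lower bound on $p(y)$ in (3). For the upper bound, choose $y_1\in(y,y+n]$ where $p$ is at most its average, and $y_2\in(y+2n,y+3n]$ where $p$ is at least its average. Log-concavity gives
\[
  \log p(y)\leq(1+t)\log p(y_1)-t\log p(y_2),\qquad t:=\frac{y_1-y}{y_2-y_1}\in(0,1],
\]
and (3) follows.
\end{proof}

We shall use the Borel--Carath\'eodory inequality: if $f$ is holomorphic on $\{|s|<r\}$, with $f(0)=0$ and $\Re f\leq A$, then $|f(s)|\leq2A|s|/(r-|s|)$.

\begin{proof}[Proof of Proposition~\ref{prop:rayleigh}]
We may assume that $\|\rho\|_1=1$ and $h(v)=0$. For $k\in\supp p$, define
\[
  Z(s,\lambda):=\Ex e^{sX+\lambda(Y-y)},\qquad Z_k(s):=\Ex[e^{sX}\one_{\{Y=k\}}].
\]
Theorem~\ref{thm:zeros}, applied with $v$ pinned, shows that $Z(s,\lambda)\neq0$ for $|s|+|\lambda|<\alpha$. Next pin both $u$ and $v$. Then $Z_k(s)$ is a positive multiple of $e^{s\rho_uk}$ times the partition function of a pinned network. For $|s|<\alpha$ the theorem gives $Z_k(s)\neq0$ and, if $k+1\in\supp p$, also $|\Im\log(Z_{k+1}/Z_k)(s)|\leq2\alpha$. By Borel--Carath\'eodory,
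\begin{equation}\label{eq:ratio}
  \Big|\log\frac{Z_{k+1}(s)}{Z_k(s)}-\log\frac{p(k+1)}{p(k)}\Big|\leq8|s|\qquad(|s|\leq\alpha/2).
\end{equation}

Let $L(s,\lambda):=\log Z(s,\lambda)-\log Z_y(s)$. For real arguments, $e^{-L}$ is the probability of $\{Y=y\}$ in the tilted measure. For $|s|,|\lambda|<\alpha/72$, \eqref{eq:ratio} and parts (1) and (2) of Lemma~\ref{lem:llt} give
\[
  |e^{L(s,\lambda)}|\leq\sum_k\frac{p(k)}{p(y)}e^{(8|s|+|\lambda|)|k-y|}
  \leq\frac{\Ex e^{\alpha|Y-y|/8}}{p(y)}\leq e^{C(1+\sigma^2)}.
\]
Since $L(0,0)\geq0$, Borel--Carath\'eodory on complex lines through the origin yields
\begin{equation}\label{eq:Lbound}
  |L(s,\lambda)|\leq C(1+\sigma^2)\qquad(|s|,|\lambda|<\alpha/144).
\end{equation}
At the origin, the partial derivatives of $L$ are
\[
  L_\lambda=0,\quad L_{\lambda\lambda}=\sigma^2,\quad L_{s\lambda}=\Cov(X,Y),\quad
  L_{ss}=\Var X-\Var[X\mid Y=y].
\]
We must therefore bound $L_{ss}-L_{s\lambda}^2/L_{\lambda\lambda}$ at the origin.

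Suppose first that $\sigma\leq2\sigma_0$. Then $|L_{ss}|\leq C$ by~\eqref{eq:Lbound} and Cauchy's estimates. By~\eqref{eq:ratio}, the map $k\mapsto\Ex[X\mid Y=k]$ is $8$-Lipschitz. Hence $|\Cov(X,Y)|\leq8\sigma^2$, and this case is settled.

Now suppose that $\sigma>2\sigma_0$. The function $L/\sigma^2$ is bounded by $C$ on a fixed polydisc, and its first two $\lambda$-derivatives at the origin are $0$ and $1$. Cauchy's estimates and the implicit function theorem give a radius $c>0$ and a holomorphic function $\lambda(s)$ on $\{|s|<c\}$ with the following properties. It is real for real $s$, it satisfies $\lambda(0)=0$ and $|\lambda(s)|<\alpha/144$, and
\[
  L_\lambda(s,\lambda(s))=0,\qquad|\tau(s)-1|\leq\tfrac12,\quad\text{where }\tau(s):=L_{\lambda\lambda}(s,\lambda(s))/\sigma^2.
\]
Consider
\[
  F(s):=L(s,\lambda(s))-\tfrac12\log(2\pi\sigma^2\tau(s)).
\]
By~\eqref{eq:Lbound}, $|F|\leq C\sigma^2$ on the disc. For real $s$, the variable $Y$ has mean $y$ and variance $\sigma^2\tau(s)$ under the tilt $(s,\lambda(s))$. Lemma~\ref{lem:llt}(3), applied to the tilted measure, gives $|F(s)|\leq C\sigma^{-1/2}$.

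We interpolate between these two bounds. There is a smaller disc, of radius depending only on $c$, from which the real diameter has harmonic measure at least $4/5$ in the upper or lower half-disc. Since $\log|F|$ is subharmonic, on this smaller disc
\[
  |F|\leq C(\sigma^{-1/2})^{4/5}(\sigma^2)^{1/5}=C.
\]
Thus $|F''(0)|\leq C$. Also $|(\log\tau)''(0)|\leq C$. The second derivative of $L(s,\lambda(s))$ at $s=0$ is therefore bounded, and it equals $L_{ss}-L_{s\lambda}^2/L_{\lambda\lambda}$.
\end{proof}

\section{Uniform localisation on graphs of bounded tree-width}

In this section each oriented edge $e$ carries a fixed real number $\theta(e)$. For a finite multigraph $H$, not necessarily connected, write
\[
  X_H:=\sum_{e\in H}\theta(e)\nabla h(e)=\langle\rho_H,h\rangle,\qquad d(H):=\|\rho_H\|_1.
\]
Here $\rho_H(v)$ is the net flow into $v$ along the edges of $H$. It sums to zero on each component. Define
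\[
  M(H):=\sup\Var X_H,
\]
where the supremum is over all assignments of weights for which $w(h)$ is not identically zero. Heights are taken modulo constants on each component.

Both $M$ and $d$ are additive over disjoint unions. For a single edge with distinct endpoints,
\begin{equation}\label{eq:edge}
  M(e)\leq C\theta(e)^2,\qquad d(e)=2|\theta(e)|.
\end{equation}
Indeed, if $k_0$ minimises $\epsilon k^2+W(k)$, then $w(k_0\pm n)\leq e^{2-\epsilon n(n-1)}w(k_0)$ for $n\geq0$.

\begin{lemma}\label{lem:identify}
If $H'$ is obtained from $H$ by identifying two vertices $u$ and $v$, then $d(H')\leq d(H)$ and $M(H')\leq M(H)+Cd(H)^2$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. Fix weights on $H'$, and use them also on $H$. If $u$ and $v$ are in different components of $H$, the two laws of the gradient coincide. Otherwise the law on $H'$ is the law on $H$ conditioned on $Y:=h(u)-h(v)=0$. The conditional law is unchanged when we tilt by $e^{\lambda Y}$, and $X_H$ has variance at most $M(H)$ under each tilt.

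If $0$ is an endpoint of the support of $Y$, then the conditional law is a limit of tilted laws, and the variance is at most $M(H)$. If not, choose the tilt so that $\Ex Y=0$. Then apply Proposition~\ref{prop:rayleigh} to the component containing $u$ and $v$, which is independent of the others.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $H$ be the union of edge-disjoint subgraphs $H_1,\dots,H_m$. Suppose that at most $n$ vertices belong to more than one of them. Then
\[
  M(H)\leq\sum_iM(H_i)+Cn\Big(\sum_id(H_i)\Big)^2.
\]
\end{lemma}

\begin{proof}
For $m=2$, start from the disjoint union and apply Lemma~\ref{lem:identify} at most $n$ times. In general we merge groups of subgraphs two at a time, in the order used in Huffman coding. The size of a group is the sum of $d(H_i)$ over its members, which bounds the value of $d$ on their union. Let $s$ be the total size. When $j$ groups remain, merge the two smallest. Their sizes sum to at most $2s/j$, so the errors sum to at most $Cn\sum_{j\geq2}(2s/j)^2$.
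\end{proof}

Tree-width is used only through the following standard fact.

\begin{lemma}\label{lem:separator}
Put nonnegative masses on the vertices of a finite graph of tree-width less than $q$. One can remove at most $q$ vertices so that each remaining component has at most half of the total mass.
\end{lemma}

\begin{proof}
Suppose that no bag has this property. For each node of the decomposition tree, the heavy component left by its bag appears in a single branch at that node. Let the node point to that branch. Two adjacent nodes must point to each other. Their heavy components are disjoint, which is impossible.
\end{proof}

Consider now the setting of Theorem~\ref{thm:main}. Keep only the edges which meet $\Lambda$, and merge the vertices outside $\Lambda$ into one vertex $o$. Call the resulting multigraph $G_\Lambda$. Let $\theta$ be a unit flow from $x$ to $o$ which attains $\calR_\Lambda(x)$, and write $a(v):=\sum_{e\ni v}|\theta(e)|$.

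For $U\subset\Lambda\setminus\{x\}$, let $H_U$ be the subgraph of $G_\Lambda$ formed by the edges which meet $U$. Let $\partial U$ be the set of neighbours of $U$ in $\Lambda\setminus U$; note that $o\notin\partial U$. For $v\in\Lambda\setminus U$, let $a_U(v)$ be the sum of $|\theta(e)|$ over the edges between $v$ and $U$. The vector $\rho_{H_U}$ vanishes on $U$ and has sum zero, so
\begin{equation}\label{eq:dU}
  d(H_U)\leq2\sum_{v\in\partial U}a_U(v).
\end{equation}

\begin{lemma}\label{lem:induction}
There is a constant $A=A(\epsilon)$ such that every $U\subset\Lambda\setminus\{x\}$ with $|\partial U|\leq4q$ satisfies
\[
  M(H_U)\leq Aq^3\Big(\sum_{v\in\partial U}a_U(v)^2+2\sum_{v\in U}a(v)^2\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$, the empty set being trivial. The idea is to cut $U$ so that the largest of the numbers $a_U(v)$ is split into parts of at most half its size. The resulting gain in the sum of squares pays for gluing the pieces back together.

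Let $m:=\max_{v\in\partial U}a_U(v)$, attained at $v_*$. We apply Lemma~\ref{lem:separator} twice to the subgraph induced by $\Lambda$. Let $S_1$ be the separator for unit masses on $\partial U$. Let $S_2$ be the separator obtained by placing the mass $|\theta(e)|$ at the endpoint in $U$ of each edge $e$ between $v_*$ and $U$. If $\partial U$ is empty, take $m=0$ and $S_1=S_2=\varnothing$. Let $S:=(S_1\cup S_2)\cap U$ if this set is nonempty, and otherwise let $S$ consist of any one vertex of $U$. In both cases $|S\cup S_1|\leq2q$.

Let $U_1,U_2,\dots$ be the components of $U\setminus S$. Each $U_i$ is connected and avoids $S_1$. Its neighbours in $\partial U\setminus S_1$ therefore lie in a single component of $\Lambda\setminus S_1$, and there are at most $2q$ of them. All other vertices of $\partial U_i$ are in $S\cup S_1$. Thus $|\partial U_i|\leq4q$, and the induction hypothesis applies to $U_i$.

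Since $U_i$ also avoids $S_2$, we have $a_{U_i}(v_*)\leq m/2$, and so $\sum_ia_{U_i}(v_*)^2\leq m^2/2$. Moreover $\sum_ia_{U_i}(v)$ is at most $a_U(v)$ for $v\in\partial U$, and at most $a(v)$ for $v\in S$. Writing $Q:=\sum_{v\in S}a(v)^2$, we obtain
\begin{equation}\label{eq:gain}
  \sum_i\sum_{v\in\partial U_i}a_{U_i}(v)^2\leq\sum_{v\in\partial U}a_U(v)^2-\frac{m^2}2+Q.
\end{equation}

The graph $H_U$ is the edge-disjoint union of the graphs $H_{U_i}$ and of single edges incident to $S$. These pieces share only vertices of $S\cup\partial U\cup\{o\}$, a set of size at most $7q$. By~\eqref{eq:edge} and~\eqref{eq:dU}, their values of $d$ sum to at most $2B$, where
\[
  B:=\sum_{v\in\partial U}a_U(v)+\sum_{v\in S}a(v),\qquad B^2\leq32q^2m^2+4qQ.
\]
The values of $M$ on the single edges sum to at most $CB^2$. Lemma~\ref{lem:glue} therefore gives
\[
  M(H_U)\leq\sum_iM(H_{U_i})+C_1q^3(m^2+Q)
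\]
for some $C_1=C_1(\epsilon)$. By the induction hypothesis and~\eqref{eq:gain},
\[
  \sum_iM(H_{U_i})\leq Aq^3\Big(\sum_{v\in\partial U}a_U(v)^2+2\sum_{v\in U}a(v)^2-\frac{m^2}2-Q\Big).
\]
The induction closes with $A:=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:induction} to $U=\Lambda\setminus\{x\}$, for which $\partial U\subset\{x\}$. The graph $G_\Lambda$ consists of $H_U$ and the edges between $x$ and $o$. These pieces share only $x$ and $o$, and their values of $d$ sum to at most $2a(x)$. Lemma~\ref{lem:glue} and~\eqref{eq:edge} give
\[
  M(G_\Lambda)\leq C_\epsilon q^3\sum_{v\in\Lambda}a(v)^2=K.
\]
Since $\theta$ is a unit flow, $X_{G_\Lambda}=h(o)-h(x)$. The boundary values $b$ can be absorbed by translating the potentials on the edges at $o$. This proves the variance bound for potentials with finite domains.

For general potentials, restrict the domains to $[-n,n]$ and let $n\to\infty$. The moments converge because each $e^{-V_e}$ has Gaussian tails. Finally, the second derivative of $t\mapsto\log\Ex e^{th(x)}$ is the variance of $h(x)$ in a tilted measure. That measure again has $\epsilon$-stiff potentials, so the second derivative is at most $K$. Integrating twice gives the bound on exponential moments.
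\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We construct a height offset variable, as in~\cite{Sheffield,LT}. Put $K:=C_\epsilon q^3\calR(x)$, and take finite sets $\Lambda_n\ni x$ increasing to $\V$. Let $m_n(h)$ be the mean height at $x$ under $\gamma_{\Lambda_n}(\blank,h)$. The variable $X_n:=h(x)-m_n(h)$ is $\calF^\nabla$-measurable.

Let $\mu$ be a gradient Gibbs measure. Theorem~\ref{thm:main} gives $\mu(X_n^2)\leq K$. For $k\leq n$, the difference $X_n-X_k$ does not depend on the heights in $\Lambda_k$, while $X_k$ has mean zero under $\gamma_{\Lambda_k}$. Hence $\mu((X_n-X_k)^2)=\mu(X_n^2)-\mu(X_k^2)$. The sequence $(X_n)$ thus converges in $L^2(\mu)$, and almost surely along a subsequence.

Let $m_\infty(h)$ be the limit of $m_n(h)$ along this subsequence. It satisfies $m_\infty(h+1)=m_\infty(h)+1$, and it is unaffected by changing finitely many heights. The map $h\mapsto h-\lfloor m_\infty(h)\rfloor$ is therefore $\calF^\nabla$-measurable, preserves gradients, and commutes with every kernel $\gamma_\Lambda$. The image of $\mu$ under this map is a Gibbs measure which extends $\mu$.

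If $\mu$ is an extremal Gibbs measure, then $m_\infty$ is almost surely constant. Fatou's lemma along the subsequence gives
\[
  \mu(e^{t(h(x)-m_\infty)})\leq\sup_n\mu(e^{tX_n})\leq e^{Kt^2/2}\qquad\forall t\in\R.
\]
Expanding at $t=0$ shows that $h(x)$ has mean $m_\infty$ and variance at most $K$.
\end{proof}

\section{Sharpness of the hypotheses}

\subsection{Potentials which are not stiff}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
Stiffness is sufficient by Theorem~\ref{thm:main}. Conversely, suppose that the variances are bounded. For $a\in\dom V$ take the boundary values $0$ at $y$ and $2a$ at $z$. Then $h(x)-a$ has law proportional to $e^{-D_a(j)}$, where
\[
  D_a(j):=V(a+j)+V(a-j)-2V(a).
\]
This function is even, convex and zero at the origin. If $D_a(L)<1$, then every atom of the law is at most $e/(2L+1)$. For large $L$ this contradicts the variance bound. So there is an integer $L\geq1$ with $D_a(L)\geq1$ for all $a\in\dom V$.

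Let $J:=\{k\in\dom V:D_k(1)\geq L^{-2}\}$. This set contains any endpoint of $\dom V$. If $a\pm L\in\dom V$, then
\[
  D_a(L)=\sum_{|j|<L}(L-|j|)D_{a+j}(1),
\]
and the coefficients sum to $L^2$. Every point of $\dom V$ is therefore at distance less than $L$ from $J$.

Let $P$ be the piecewise linear function on $\dom V$ which interpolates $k^2$ at the points of $J$. Then $0\leq P(k)-k^2\leq L^2$. The second differences of $P$ vanish off $J$, and are at most $4L$ at the points of $J$ interior to $\dom V$. With $\epsilon':=1/(4L^3)$, the function $W:=V-\epsilon'P$ is convex, and $|V(k)-\epsilon'k^2-W(k)|\leq1$. Thus $V$ is stiff.
\end{proof}

\subsection{A planar graph on which homomorphisms delocalise}

\begin{proposition}\label{prop:planar}
There is a nonamenable planar bipartite graph, with degrees at most $25$, on which some gradient Gibbs measure of the homomorphism model does not extend to a Gibbs measure.
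\end{proposition}

\begin{proof}
We build nested annuli in which the homomorphism is flat on even and on odd vertices, alternately.

Start from the plane graph $B$ with vertices $(n,i)$, where $n\geq1$ and $i\in\Z/2^{n+1}\Z$. The vertices of level $n$ form a cycle around the origin, and $(n,i)$ is joined to its children $(n+1,2i)$ and $(n+1,2i+1)$. The degrees are at most five, and each face between two levels has at most four sides. Any finite set of $m$ vertices has at least $m$ children outside it, so $B$ is nonamenable.

For $j\geq0$, let $A_j$ be the subgraph induced by the levels $2^j\leq n<2^{j+1}$. Obtain $G$ by replacing each edge of each $A_j$ with five parallel paths of length two. The edges between consecutive annuli are left as they are. The graph $G$ is planar, has degrees at most $25$, and is nonamenable because it is roughly isometric to $B$. It is bipartite, the vertices of $A_j$ having the parity of $j$.

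A \emph{circuit} in $A_j$ is a cycle of $A_j$ which surrounds the origin. An edge or circuit of $A_j$ is \emph{flat} for a homomorphism $f$ on $G$ if $f$ is constant on its vertices. For a circuit $\Gamma$ in $A_n$, let $\nu_\Gamma$ be the uniform measure on homomorphisms inside $\Gamma$ which vanish on the vertices of $\Gamma$. Let $x:=(1,0)$.

\emph{Step 1: flat circuits are likely.}
Let $1\leq j<n$, and let $F$ be a set of edges of $A_j$. Delete the midpoints of the paths which replace $F$. For $a\in\{0,\pm2\}^F$, let $N(a)$ count the homomorphisms of the remaining graph inside $\Gamma$ which vanish on $\Gamma$ and have increments $a$ along $F$. By symmetry $N(a)=N(-a)$.

Write homomorphisms as $2h-\one_{\mathrm{odd}}$, with $\Gamma$ declared even. The two endpoints of an edge of $F$ have the same parity. If two homomorphisms have opposite increments along $F$, then both rounded midpoints of the corresponding functions $h,h'$ have increment zero along $F$. Hence~\eqref{eq:PL} gives $N(a)N(-a)\leq N(0)^2$, that is, $N(a)\leq N(0)$. The five midpoints of an edge can be filled in $32$ ways if the edge is flat, and in one way otherwise. Therefore
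\[
  \nu_\Gamma(\text{no edge of $F$ is flat})\leq2^{|F|}32^{-|F|}=16^{-|F|}.
\]

If $A_j$ has no flat circuit, then a self-avoiding dual path joins its central face to its outer face and crosses no flat edge. This path has at least $m:=2^j$ steps. There are at most $2^{m+1}3^m$ choices for its first $m$ steps. Thus
\begin{equation}\label{eq:peierls}
  \nu_\Gamma(\text{$A_j$ has no flat circuit})\leq2(3/8)^{2^j}.
\end{equation}

\emph{Step 2: the variance diverges.}
Let $\Gamma_j$ be the outermost flat circuit of $A_j$, when there is one. Let $\calF_j$ record $\Gamma_j$ and the heights at the vertices of $B$ on and outside it. If there is no flat circuit, let $\calF_j$ record the heights at the vertices of $B$ in and outside $A_j$. These sigma-algebras increase as $j$ decreases.

Whether a given circuit is the outermost flat one does not depend on the heights inside it. Conditionally on $\calF_j$, the homomorphism inside $\Gamma_j$ therefore has law $\nu_{\Gamma_j}$, translated by the constant $f(\Gamma_j)$. By symmetry, the martingale $M_j:=\nu_\Gamma(f(x)\mid\calF_j)$ equals $f(\Gamma_j)$ whenever $\Gamma_j$ exists. If both $\Gamma_j$ and $\Gamma_{j+1}$ exist, then $M_j-M_{j+1}$ is an odd integer. By~\eqref{eq:peierls} this has probability at least $1/2$, for each $1\leq j\leq n-2$. Summing the squared increments gives
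\begin{equation}\label{eq:diverge}
  \Var_{\nu_\Gamma}[f(x)]\geq(n-2)/2\qquad\text{for every circuit $\Gamma$ in $A_n$}.
\end{equation}

The law of $f(x)$ is log-concave on its parity class. If a log-concave law on $\Z$ has largest atom $p$, then its mass function has halved within $\lceil2/p\rceil$ steps of the mode and decays geometrically from there on. Its variance is thus bounded in terms of $p$. By~\eqref{eq:diverge}, the largest atom of $f(x)$ under $\nu_\Gamma$ is at most some $p_n$, uniformly over circuits $\Gamma$ in $A_n$, where $p_n\to0$.

\emph{Step 3: infinite volume.}
Let $\Gamma$ be the outer cycle of $A_n$, and let $n\to\infty$. By compactness, the laws of the gradient under $\nu_\Gamma$ have a subsequential limit $\mu$. It is a gradient Gibbs measure, and it satisfies~\eqref{eq:peierls} for all $j\geq1$. Suppose that a Gibbs measure $\tilde\mu$ extends $\mu$. Conditioning on the outermost flat circuit of $A_n$ and on its exterior gives
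\[
  \tilde\mu(f(x)=k)\leq p_n+2(3/8)^{2^n}\qquad\forall k\in\Z.
\]
The right side tends to zero as $n\to\infty$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Theorem~\ref{thm:main} shows that (1) implies (2). The proof of Theorem~\ref{thm:loc}(1) uses only a uniform bound on the finite-volume variances, so (2) implies (3) by Remark~\ref{rem:cases}(3).

By the theorem of Robertson and Seymour~\cite{RS}, the graphs which exclude a fixed finite planar graph as a minor have bounded tree-width. If (1) fails, then $\calG$ therefore contains every finite planar graph. The graph of Proposition~\ref{prop:planar} is then a $\calG$-graph, and (3) fails.
\end{proof}

\end{document}
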